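\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gM}{\mathfrak{M}}
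\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}
\title[Normality at weight one Eisenstein points]{Normality of the Hilbert cuspidal eigenvariety at weight one Eisenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

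\begin{abstract}
We study the Hilbert cuspidal eigenvariety at a weight one Eisenstein series having any number of irregular primes above $p$. Assuming the algebraic independence of $p$-adic logarithms, we show that, outside explicit cases, the eigenvariety is normal at this point, and we give a presentation of an associated graded of its local ring. In particular, the Eisenstein series lies on a single nearly-ordinary cuspidal Hida family. Over a Galois base field, and with one exception, the only obstruction is the presence of several families with complex multiplication. Assuming only Leopoldt's conjecture, we determine all the smooth points.
\end{abstract}
\maketitle

\section*{Introduction}

A nearly-ordinary Hilbert newform of cohomological weight lies on a single Hida family. In weight one several families can meet, and an Eisenstein series can be a specialization of cuspidal families. The latter happens at the trivial zeros of the Deligne--Ribet $p$-adic $L$-function, and it underlies the proof of the Gross--Stark conjecture \cite{DDP,DKV}. The geometry of the eigenvariety at these points was determined over $\Q$ by Betina, Dimitrov and Pozzi \cite{BDP}. Over totally real fields it was studied by Betina, Dimitrov and Shih \cite{BDS}, in the case where a single prime contributes to the trivial zero. This paper deals with an arbitrary number of such primes.

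Let $F$ be a totally real field of degree $d$ with Galois closure $\widetilde F$, and let $p$ be an odd prime. Let $\Sigma_p$ be the set of primes of $F$ above $p$, and put $d_v=[F_v:\Q_p]$. Fix finite order Hecke characters $\phi_1,\phi_2$ of $F$ such that $\phi_1$ is unramified above $p$ and $\phi=\phi_1^{-1}\phi_2$ is totally odd. Let $H$ be the CM field cut out by $\phi$. A prime $v\in\Sigma_p$ is \emph{irregular} if it splits completely in $H$. We write $I$ for the set of irregular primes, put $R=\Sigma_p\setminus I$, and assume that $r=\#I\geqslant 1$.

Let $f$ be the $p$-stabilization of $E_1(\phi_1,\phi_2)$ with $U_v$-eigenvalues $\phi_1(v)$. It defines a point of the $(d+1)$-dimensional cuspidal eigenvariety $\cE$ of \cite{BDS}. We denote by $\cT$ the completed local ring of $\cE$ at $f$, with coefficients in $\kk=\Qb_p$. Its minimal primes are the nearly-ordinary cuspidal Hida families through $f$.

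Suppose that $I=\{\gp\}$ and that the Leopoldt defect $\delta_{F,p}$ is zero. By \cite[Thm.~A]{BDS}, the ring $\cT$ is then regular if $d_\gp\in\{1,d-1,d\}$, and otherwise none of its irreducible components is factorial. That theorem does not give the number of components in the singular case, and it does not apply when $r\geqslant2$.

For $r\geqslant 2$ the geometry depends on non-linear expressions in logarithms of $p$-units, such as Gross's regulator. We control them through the weak $p$-adic Schanuel conjecture:
\begin{enumerate}[label=\textbf{(S)}]
\item $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent.
\end{enumerate}
It is well known that \textbf{(S)} implies $\delta_{F,p}=0$. A proof of the $p$-adic Schanuel conjecture, which contains \textbf{(S)}, was announced by OpenAI in December 2026 (see \cite[\S1]{Bl}). We keep \textbf{(S)} as a hypothesis. Our main result is the following.

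\begin{theoremletter}\label{thmA}
Assume \textup{\textbf{(S)}} and $r\geqslant2$. Suppose that one of the following conditions holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some prime of $\widetilde F$ above $p$ does not split completely in $H\widetilde F$;
\item $[H\widetilde F:\widetilde F]>2$ and $\#\Sigma_p\geqslant3$;
\item $\Ind_F^\Q\phi$ and $\Ind_F^\Q\phi^{-1}$ have no common irreducible constituent.
\end{enumerate}
Then $\cT$ is a normal Cohen--Macaulay domain. In particular, exactly one nearly-ordinary cuspidal Hida family passes through $f$.

Moreover, filter $\cT$ by placing its maximal ideal in degree $1$ and its reducibility ideal in degree $2$. Then $\gr\cT\simeq S[X]$, where $S$ is the explicit ring of Definition~\ref{def-S}. Its Hilbert series is given by \eqref{hilbert}.
\end{theoremletter}

Thus, when $\#\Sigma_p\geqslant3$, normality can only fail if $H\widetilde F/\widetilde F$ is a quadratic extension split at all the primes above $p$. An exception of this kind is necessary.

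\begin{theoremletter}\label{thmB}
Suppose that $\phi$ is quadratic and that $r=\#\Sigma_p\geqslant2$.
\begin{enumerate}
\item The point $f$ lies on $2^{r-1}$ theta families attached to $H$ and on at least one other family. In particular, $\cT$ is not normal.
\item If \textup{\textbf{(S)}} holds and $\Ind_F^\Q\phi$ is irreducible, then $f$ lies on exactly $2^{r-1}+1$ families, and $\gr\cT\simeq S[X]$.
\end{enumerate}
\end{theoremletter}

The next statements do not use \textbf{(S)}.

\begin{theoremletter}\label{thmC}\
\begin{enumerate}
\item If $r\geqslant2$, then $\cE$ is singular at $f$.
\item Suppose that $I=\{\gp\}$ and $\delta_{F,p}=0$. If $d_\gp=d$, the weight map is \'etale at $f$. If $d_\gp<d$, then
\[
\cT\simeq\kk[[X,Y,Z_{ij}:1\leqslant i\leqslant d_\gp,\ 1\leqslant j\leqslant d-d_\gp]]\big/\big(2\times2\text{ minors of }(Z_{ij})\big).
\]
In both cases $\cT$ is a normal domain.
\item Suppose that $\delta_{F,p}=0$, that $\Ind_F^\Q\phi$ is irreducible and that $\sum_{v\in R}d_v>r(r-1)$. Then exactly one nearly-ordinary cuspidal Hida family passes through $f$.
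\end{enumerate}
\end{theoremletter}

Hence, under Leopoldt's conjecture, $\cE$ is smooth at $f$ if and only if $I=\{\gp\}$ with $d_\gp\in\{1,d-1,d\}$. The \'etaleness in (ii) was obtained in \cite{BDS} when $F$ and $H$ are Galois over $\Q$. Combining the three theorems gives a classification over Galois fields.

\begin{corletter}\label{corD}
Assume \textup{\textbf{(S)}} and that $F/\Q$ is Galois. If $r=\#\Sigma_p=2$ and $\phi^2\neq1$, assume that $\phi$ is not $\Gal(F/\Q)$-conjugate to $\phi^{-1}$. Then the following are equivalent:
\begin{enumerate}
\item $\cE$ is not normal at $f$;
\item several nearly-ordinary cuspidal Hida families pass through $f$;
\item $\phi$ is quadratic and $r=\#\Sigma_p\geqslant2$.
\end{enumerate}
\end{corletter}

We have not proved this equivalence in general. For non-Galois $F$, the characters covered by neither Theorem~\ref{thmA} nor Theorem~\ref{thmB} remain open when $r\geqslant 2$. In the case excluded from Corollary~\ref{corD}, the first order equations can be reducible (Remark~\ref{ring-class}), and our method does not decide normality.

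Let us describe the proof of Theorem~\ref{thmA}. We use neither a deformation ring nor patching. The generalized matrix algebra of $\cT$ gives a graded ring, a variant of the ring of adapted representations of Bella\"iche--Chenevier \cite[\S1.3]{BC09}. In this ring, near-ordinarity at an irregular prime says that a matrix with two rows has rank at most one. Taking initial forms gives a surjection $S[X]\to\gr\cT$. The Eisenstein components are removed by a determinantal relation, which is a nearly-ordinary form of the one used by Dasgupta--Kakde--Ventullo \cite{DKV}. It then suffices to show that $S$ is a normal domain of dimension $d$.

We compute the depth of $S$ using vector bundles on the projective line, as Snowden \cite{Sn} does for local deformation rings. The main difficulty is regularity in codimension one. Even under \textbf{(S)}, the entries of the regulator can satisfy many linear relations, so Bertini's theorem does not apply directly. Instead we degenerate the regulator to special elements of a group algebra, for which a dual system of equations acquires normal crossings. Transcendence hypotheses were used earlier at cuspidal weight one points in \cite{BDF,BMP}.

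\subsection*{General notation}
We fix $\iota_p:\Qb\to\kk$ and normalize $\log_p(p)=0$. The set $\Sigma$ of embeddings of $F$ is the disjoint union of the sets $\Sigma_v$, $v\in\Sigma_p$. We put $\Sigma_J=\bigcup_{v\in J}\Sigma_v$ and $n=\#\Sigma_I$. We write $\rG_F$ for the absolute Galois group, $\rG_v$ for a decomposition group at $v$, and $\tau$ for a complex conjugation. On an irreducible variety, $g\equiv0$ means that $g$ vanishes identically.

\section{$\sL$-invariants and their degenerations}

\subsection{The regulator matrices}
The Galois closure $M$ of $H$ is a CM field, so $\tau$ is central in $\cG=\Gal(M/\Q)$. Put $\cH=\Gal(M/F)$ and $\cN=\Gal(M/\widetilde F)$. Let $\mathfrak P$ be the prime of $M$ given by $\iota_p$, and let $D\subset \cG$ be its decomposition group. Then $\Sigma=\cG/\cH$ and $\Sigma_v=Dg_v\cH/\cH$ for some $g_v\in\cG$. We choose representatives $\tilde\sigma\in Dg_v$ of the $\sigma\in\Sigma_v$, and we take $\rG_v$ at a place above $g_v^{-1}\mathfrak P$. The prime $v$ is irregular exactly when $\phi$ is trivial on $g_v^{-1}Dg_v\cap\cH$. In particular $\tau\notin D$.

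Let $V'=\Ind_F^\Q\phi$ be the space of functions $h:\cG\to\kk$ such that $h(g\gamma)=\phi(\gamma)^{-1}h(g)$ for $\gamma\in\cH$, on which $\cG$ acts by left translation. As the minus part of $\cO_M^\times$ is finite, class field theory identifies $V'$ with $\rH^1(F,\phi)$. The class of $h$ restricts to $\sum_g h(g)\log_p\circ\,\iota_p\circ g$ on $(\cO_M\otimes\Z_p)^\times$ (compare \cite[Lem.~3.1]{BDS}). We use the coordinates $c_\sigma=h(\tilde\sigma)$ on $V'$. In the same way, $V=\Ind_F^\Q\phi^{-1}=\rH^1(F,\phi^{-1})$ has coordinates $b_\sigma$. On both spaces $\cG$ acts by monomial matrices lifting its action on $\Sigma$.

Let $v\in I$. The space $\Hom(\rG_v,\kk)=\Hom(F_v^\times,\kk)$ has a basis formed by the $\log_\sigma=\log_p\circ\,\sigma$, for $\sigma\in\Sigma_v$, and by a non-zero rational multiple $o_v$ of the valuation. The restrictions to $\rG_v$ of $b\in V$ and $c\in V'$ are
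\begin{equation}\label{restriction}
\sum_{\sigma\in\Sigma_v}b_\sigma\log_\sigma+\ell_v(b)\,o_v\qquad\text{and}\qquad\sum_{\sigma\in\Sigma_v}c_\sigma\log_\sigma+\ell'_v(c)\,o_v,
\end{equation}
for some linear forms $\ell_v(b)=\sum_{\sigma\in\Sigma}\sL_{v\sigma}b_\sigma$ and $\ell'_v(c)=\sum_{\sigma\in\Sigma}\sL'_{v\sigma}c_\sigma$. For $v,w\in I$ we put $\sL_{vw}=\sum_{\sigma\in\Sigma_w}\sL_{v\sigma}$, and we define $\sL'_{vw}$ similarly. Up to normalization, these two square matrices are Gross's regulator matrices.

Let $\av_v$ be the mean of the coordinates indexed by $\Sigma_v$, and let $\av=(\av_v)_{v\in I}$. We consider the $\Qb$-vector space of pairs of $r\times d$ matrices
\[
\LL=\big\{(\av\circ\, x|_V,\ \av\circ\, x|_{V'}) : x\in\Qb[\cG]\big\}.
\]
A point of $\LL$ over an extension of $\Qb$ is \emph{generic} if it lies on no proper subvariety defined over $\Qb$.

\begin{lemma}\label{generic}\
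\begin{enumerate}
\item The pair $(\sL,\sL')$ belongs to $\LL\otimes\kk$ and lies on no hyperplane defined over $\Qb$. All its entries are non-zero.
\item Under \textup{\textbf{(S)}} it is generic, and the matrices $(\sL_{vw})$ and $(\sL'_{vw})$ are invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varpi$ generate a power of $\mathfrak P$. Normalize $o_v$ so that it takes the value $-\#D$ on the local norm of $g_v^{-1}\varpi$. The reciprocity law for the $p$-unit $g_v^{-1}\varpi$ gives
\[
\ell'_v(h)=\frac1{\#D}\sum_{g\in\cG}\log_p(g\varpi)\,h(gg_v)=\sum_{\gamma\in\cG/\langle D,\tau\rangle}\log_p\Big(\frac{\gamma\varpi}{\tau\gamma\varpi}\Big)\av_v(\gamma^{-1}h).
\]
The same formula holds for $\ell_v$. The images of these elements $\gamma^{-1}$ span $\LL$, because $\av$ is $D$-invariant and $\tau$ acts by $-1$. By their valuations and absolute values, the numbers $\gamma\varpi/\tau\gamma\varpi$ and $p$ are multiplicatively independent. So the logarithms above are linearly independent over $\Q$. They are then linearly independent over $\Qb$ by the Baker--Brumer theorem \cite{Br}, and algebraically independent under \textbf{(S)}. Each entry is a non-zero linear form on $\LL$, since $\cG$ is transitive on $\Sigma$. Finally, at $x=1$ both square matrices are the identity.
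\end{proof}

\subsection{Two kinds of degenerate regulators}
Conditions (a)--(c) are used through the following lemma. Condition (c) is used once more, in Lemma~\ref{key}.

\begin{lemma}\label{special}\
\begin{enumerate}
\item Under \textup{(b)} or \textup{(c)}, there is a pair $(\sL^0,\sL'^0)\in\LL$ with the following properties. In both matrices the row $v$ is supported on $\Sigma_v$. The row sums $\beta_v,\beta'_v$ are non-zero. One has $\sL^0_{v\sigma}\neq\sL'^0_{v\sigma}$ for $\sigma\in\Sigma_v$.
\item Under \textup{(a)}, let $\varnothing\ne T\subsetneq I$. There are a pair $(\sL^0,\sL'^0)\in\LL$, a map $\pi:I\to\Sigma_p$ and elements $\sigma_v\in\Sigma_{\pi(v)}$ with the following properties. In both matrices the column $\sigma_v$ has exactly one non-zero entry, which lies in row $v$. Every $v\in I$ is sent into $R$ by some iterate of $\pi$. Some element of $T$ is sent by $\pi$ into $I\setminus T$.
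\end{enumerate}
\end{lemma}
\begin{proof}
The normal subgroup $\cN$ acts on the $\sigma$-th coordinate of $V'$ by $\phi_\sigma=\phi(\tilde\sigma^{-1}\cdot\tilde\sigma)$, and on that of $V$ by $\phi_\sigma^{-1}$.

(i) Under (b) we have $\phi_\sigma\neq\phi_\sigma^{-1}$ for all $\sigma$, and a general $x\in\Qb[\cN]$ works. Under (c), take a central $x$ acting by $1$ on $V$ and by $2$ on $V'$.

(ii) Partition $\Sigma$ into blocks according to the set $\{\phi_\sigma,\phi_\sigma^{-1}\}$. The group $\cG$ permutes the blocks transitively. For each block, some idempotent of $\Qb[\cN]$ acts on both $V$ and $V'$ as the projection onto that block. By (a), some $\phi_\sigma$ is non-trivial on $D\cap\cN$, and its block $B_0$ is contained in $\Sigma_R$.

Choose $v_0\in T$, $w_0\in I\setminus T$, $\sigma'\in\Sigma_{v_0}$ and $\sigma\in\Sigma_{w_0}$, with $\sigma$ and $\sigma'$ in different blocks if possible. If this is impossible, then $\Sigma_I$ lies in a single block. In either case there is a sequence of blocks $B_0,\dots,B_m$ covering $\Sigma_I$, such that $\sigma\in B_1$, $\sigma'\in B_2$, and $B_0,\dots,B_{m-1}$ are distinct. Choose $\gamma_i\in\cG$ with $\gamma_iB_{i-1}=B_i$ and $\gamma_2\sigma=\sigma'$. Take $x=\sum_{i=1}^m\gamma_ie_{i-1}$, where $e_i$ is the idempotent of $B_i$.

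Put $\sigma_{v_0}=\sigma$. For $v\neq v_0$, let $i(v)$ be the least $i$ such that $B_i$ meets $\Sigma_v$, and choose $\sigma_v\in B_{i(v)-1}$ with $\gamma_{i(v)}\sigma_v\in\Sigma_v$. This defines $\pi$. We have $\pi(v_0)=w_0$ and $\pi(w_0)\in R$. At any other prime, $\pi$ either lands in $R\cup\{v_0\}$ or lowers $i(v)$.
\end{proof}

\section{Generalized matrix algebras and the graded ring of $\cT$}

\subsection{The nearly-ordinary representation}
We recall the properties of $\cT$ that we need. They come from \cite{Hi,Wi,BC06}, are collected in \cite[\S4.1]{BDS}, and do not depend on $r$ or on $\delta_{F,p}$. Let $\gm$ be the maximal ideal of $\cT$, let $\bK$ be its total quotient ring, and let $\chi_{\mathrm{cyc}}:\rG_F\to\kk[[X]]^\times$ be the universal cyclotomic character. We twist the Galois representation of \emph{loc.~cit.} by $\phi_1^{-1}\chi_{\mathrm{cyc}}^{-1/2}$, and we diagonalize $\tau$.
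\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item $\cT$ is a reduced complete local $\kk[[X]]$-algebra, equidimensional of dimension $d+1$.
\item There is a continuous $\rho=\left(\begin{smallmatrix}\mathbf a&\mathbf b\\ \mathbf c&\mathbf d\end{smallmatrix}\right):\rG_F\to\GL_2(\bK)$, irreducible over each factor of $\bK$, with $\det\rho=\phi$ and $\rho(\tau)=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The entries $\mathbf a,\mathbf d$ take values in $\cT$ and lift $1,\phi$. The $\cT$-modules $\bB,\bC$ generated by the values of $\mathbf b,\mathbf c$ are of finite type. The reducibility ideal $\bB\bC$ is contained in $\gm$.
\item For $v\in\Sigma_p$ there is a $\rG_v$-stable line $\Fil_v\subset\bK^2$ such that $\rG_v$ acts on the quotient by a character $\psi_v:\rG_v\to1+\gm$. Thus the columns of $\rho(g)-\psi_v(g)$ lie in $\Fil_v$ for $g\in\rG_v$.
\item $\cT$ is topologically generated by $X$ and by the values of $\tr\rho$ and of the $\psi_v$.
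\end{enumerate}

Let $v\in R$. For some $g\in\rG_v$ the element $\mathbf d(g)-\psi_v(g)$ is a unit. So $\Fil_v$ is spanned by a vector $(y,1)$ with $y\in\bB$, and on $\rG_v$ we have
\begin{equation}\label{regular}
\mathbf a-\psi_v=y\,\mathbf c,\qquad \mathbf b=y\,(\mathbf d-\psi_v).
\end{equation}

A linear form $\theta$ on $\bB/\gm\bB$ gives a cocycle $\phi^{-1}\cdot\theta(\mathbf b)$. It vanishes at $\tau$, so it is a coboundary only if $\theta=0$. By \eqref{regular} it is a coboundary at each $v\in R$. Arguing similarly for $\mathbf c$, we obtain injections
\begin{equation}\label{inject}
(\bB/\gm\bB)^\vee\hookrightarrow\{b\in V: b_\sigma=0\text{ for }\sigma\in\Sigma_R\},\qquad(\bC/\gm\bC)^\vee\hookrightarrow V'.
\end{equation}

\subsection{A determinantal relation and proof of Theorem~\ref{thmC}(i)--(ii)}
For $v\in I$, choose elements $\gamma_\sigma$ ($\sigma\in\Sigma_v$) and $\gamma_v$ of $\kk[\rG_v]$ dual to the basis $(\log_\sigma,o_v)$. Extend $\rho-\psi_v$ linearly to $\kk[\rG_v]$. Write $(\hat b_\sigma,-\hat k_\sigma)$ and $(\hat b_v,-\hat u_v)$ for the second columns of its values at $\gamma_\sigma$ and $\gamma_v$. Then $\hat k_\sigma,\hat u_v\in\gm$. By \eqref{restriction}, \eqref{inject} and Nakayama's lemma, the $\hat b_\sigma$ with $\sigma\in\Sigma_I$ generate $\bB$, and
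\[
\hat b_v=\sum_{\sigma\in\Sigma_I}\hat\sL_{v\sigma}\hat b_\sigma\quad\text{for some lifts }\hat\sL_{v\sigma}\in\cT\text{ of }\sL_{v\sigma}.
\]

\begin{lemma}\label{det}
One has $\det\big(\delta_{vw}\hat u_v-\sum_{\sigma\in\Sigma_w}\hat\sL_{v\sigma}\hat k_\sigma\big)_{v,w\in I}=0$ in $\cT$.
\end{lemma}
\begin{proof}
We work in one factor of $\bK$. If $\Fil_w$ is spanned by $(1,0)$, then $\hat u_w=0$ and $\hat k_\sigma=0$ for $\sigma\in\Sigma_w$, so the column $w$ vanishes. Otherwise each $\Fil_w$ is spanned by some $(y_w,1)$. Then $\hat b_w=-y_w\hat u_w$ and $\hat b_\sigma=-y_w\hat k_\sigma$ for $\sigma\in\Sigma_w$. So the matrix kills the vector $(y_w)_w$, which is non-zero because $\rho$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
For $v\in I$, let $f_v$ be obtained from $E_1(\phi_1,\phi_2)$ by performing the same stabilizations as for $f$ at all primes of $\Sigma_p$ except $v$. As $r\geqslant2$, one of these primes is irregular. So the constant terms of $f_v$ at the $p$-ordinary cusps vanish, and $f_v$ is $p$-adically cuspidal (see \cite[Rem.~5.5]{BDS}, whose argument applies to any $\phi_1$). On the span of $f$ and $f_v$ the operator $U_v$ is not semisimple, while the other Hecke operators are scalars. This gives a tangent vector $\theta_v$ of $\cT$ along which $\tr\rho$ and the $\psi_w$ with $w\neq v$ are constant, while the derivative of $\psi_v$ is $o_v$.

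Let $\theta=\sum_v\theta_v$. Since $2\mathbf d(g)=\tr\rho(g)-\tr\rho(\tau g)$, we have $\theta(\hat k_\sigma)=0$ and $\theta(\hat u_v)=1$. If $\cT$ were regular, $\theta$ would lift to a homomorphism $\cT\to\kk[[t]]$. The determinant of Lemma~\ref{det} would then map to $t^r+O(t^{r+1})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
Let $d_\gp=d$. By \cite[Thm.~A(iii), Prop.~3.2(ii)]{BDS}, the weight map is \'etale if $\sum_\sigma(\sL_{\gp\sigma}+\sL'_{\gp\sigma})\neq0$. This linear form on $\LL$ takes the value $2$ at $x=1$, so Lemma~\ref{generic}(i) applies.

Let $d_\gp<d$. Since $\mathbf b(\rG_\gp)$ generates $\bB$, the line $\Fil_\gp$ is spanned by a vector $(1,y)$ with $y\in\bK$. On $\rG_\gp$ we have $\mathbf d-\psi_\gp=y\mathbf b$ and $\mathbf c=y(\mathbf a-\psi_\gp)$. Hence $\bC'=\bC+y\cT$ satisfies $\bB\bC'\subset\gm$.

The classes in $V'$ which vanish on $\rG_\gp$ form a space of dimension $d-d_\gp-1$, by Lemma~\ref{generic}(i). So $\bC'$ is generated by $d-d_\gp$ elements, while $\bB$ is generated by $d_\gp$ elements. Modulo $\bB\bC'$, the entry $\mathbf a$ is a character, $\mathbf d=\phi\mathbf a^{-1}$, $\psi_\gp=\mathbf d$, and $\psi_v=\mathbf a$ for $v\in R$. As $\delta_{F,p}=0$, property \textbf{(T4)} shows that $\gm$ is generated by $\bB\bC'$, $X$ and one further element $Y$.

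Sending the $Z_{ij}$ to the products of the generators of $\bB$ and $\bC'$ gives a surjection onto $\cT$ from the ring in the statement. That ring is a normal domain of dimension $d+1$ \cite{BV}, so the surjection is an isomorphism.
\end{proof}

\subsection{The graded ring}
From now on $r\geqslant2$, so that $d\geqslant2$. Except in the proof of Theorem~\ref{thmB}(i), we also assume $\delta_{F,p}=0$.

Let $P=\kk[a,b,c]$ be the polynomial ring in $a$, the $b_\sigma$ ($\sigma\in\Sigma_I$) and the $c_\sigma$ ($\sigma\in\Sigma$). We put $b_\sigma=0$ for $\sigma\in\Sigma_R$. Introduce further variables $\kappa_\sigma$ ($\sigma\in\Sigma_I$) and $u_v$ ($v\in I$). For $v\in I$, let $\mathbf M_v$ be the $2\times(2d_v+2)$ matrix obtained by juxtaposing
\[
\begin{pmatrix}a-\kappa_\sigma&b_\sigma\\ c_\sigma&-a-\kappa_\sigma\end{pmatrix}\quad(\sigma\in\Sigma_v)\qquad\text{and}\qquad\begin{pmatrix}-u_v&\ell_v(b)\\ \ell'_v(c)&-u_v\end{pmatrix}.
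\]
All the variables have degree $1$. There is a second grading, the \emph{$z$-degree}, which is $1$ on the $b_\sigma$, is $-1$ on the $c_\sigma$, and is $0$ on the other variables.

\begin{defn}\label{def-S}
Let $A$ be the quotient of $P[\kappa,u]$ by the $2\times2$ minors of all the $\mathbf M_v$, and let $A_0$ be its part of $z$-degree $0$. Put
\[
\Delta=\det\Big(\delta_{vw}u_v-\sum_{\sigma\in\Sigma_w}\sL_{v\sigma}(\kappa_\sigma+a)\Big),\qquad
\Delta'=\det\Big(\delta_{vw}u_v-\sum_{\sigma\in\Sigma_w}\sL'_{v\sigma}(\kappa_\sigma-a)\Big).
\]
We define $S=A_0/(\Delta)$ if $R\neq\varnothing$, and $S=A_0/(\Delta,\Delta')$ if $R=\varnothing$.
\end{defn}

We filter $\cT$ by the ideals $\sum_{i+2j\geqslant m}\gm^i(\bB\bC)^j$. They lie between $\gm^m$ and $\gm^{\lceil m/2\rceil}$, so $\gr\cT$ has dimension $d+1$.

\begin{prop}\label{surj}
There is a graded surjection $S[X]\to\gr\cT$. In particular $\dim S\geqslant d$.
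\end{prop}
\begin{proof}
Consider the ring $\widetilde\cT=\cT[\bB z,\bC z^{-1}]\subset\bK[z^{\pm1}]$ and its maximal ideal $\gM=(\gm,\bB z,\bC z^{-1})$. Then $\gr\cT$ is the part of $z$-degree $0$ of $\gr_\gM\widetilde\cT$, and
\[
\gM/\gM^2=\gm/(\gm^2+\bB\bC)\oplus(\bB/\gm\bB)z\oplus(\bC/\gm\bC)z^{-1}.
\]
Let $\theta$ be a linear form on this space. It determines classes $b,c$ by \eqref{inject}. As $\delta_{F,p}=0$, the homomorphism $\theta(\mathbf a-1)$ equals $a\eta_{\mathbf 1}$ for a scalar $a$. Here $\eta_{\mathbf 1}$ is the cyclotomic logarithm, normalized so as to restrict to $\sum_{\sigma\in\Sigma_v}\log_\sigma$ on $\rG_v$. For $v\in I$, write $\theta(\psi_v-1)=\sum_\sigma\kappa_\sigma\log_\sigma+u_vo_v$.

The quantities $a,b_\sigma,c_\sigma,\kappa_\sigma,u_v$ are linear in $\theta$, so they define elements of $\gM/\gM^2$. Together with $X$ they span this space, by \textbf{(T4)}, \eqref{regular} and \eqref{inject}.

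Conjugate $\rho$ by $\left(\begin{smallmatrix}z&0\\0&1\end{smallmatrix}\right)$. The values of $\rho-\psi_v$ at the $\gamma_\sigma$ and at $\gamma_v$ then form a matrix with entries in $\gM$, congruent to $\mathbf M_v$ modulo $\gM^2$. Its $2\times2$ minors vanish by \textbf{(T3)}. So $A[X]$ surjects onto $\gr_\gM\widetilde\cT$. By Lemma~\ref{det}, $\Delta$ maps to zero. If $R=\varnothing$, the same argument applied to the first columns shows that $\Delta'$ maps to zero.
\end{proof}

\begin{lemma}\label{count}
Suppose that $\dim S=d$. Let $N$ be the number of $d$-dimensional components of $\Spec S$, counted with multiplicity. Then $\cT$ has at most $N$ minimal primes. If it has exactly $N$, and if $S$ is reduced and equidimensional, then $S[X]\simeq\gr\cT$.
\end{lemma}
\begin{proof}
Consider a finite $\cT$-module with a good filtration. The $(d+1)$-dimensional cycle of its graded module is independent of the filtration and additive in exact sequences. It is non-zero exactly when the module has dimension $d+1$. Hence the cycle of $\gr\cT$ is a sum of non-zero effective cycles indexed by the minimal primes of $\cT$. It is also bounded by the cycle of $S[X]$. If the two cycles are equal, the kernel of $S[X]\to\gr\cT$ vanishes at all the generic points of dimension $d+1$.
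\end{proof}

\section{Commutative algebra of the ring $S$}

\subsection{The scheme of nearly-ordinary lines}
Let $\bP=(\bP^1)^I$, with coordinates $(s_v:t_v)$. Let $\cZ\subset\bP\times\Spec P$ be defined by
\begin{equation}\label{Z}
s_v^2c_\sigma-2s_vt_va-t_v^2b_\sigma=0\qquad(v\in I,\ \sigma\in\Sigma_v).
\end{equation}
This is a vector bundle of rank $d+1$ over $\bP$. Let $\cX\subset\cZ$ be the zero scheme of the map of vector bundles
\[
\Phi:\cZ\to\bigoplus_{v\in I}\cO_v(2),\qquad\Phi_v=s_v^2\ell'_v(c)-t_v^2\ell_v(b).
\]
Every component of $\cX$ has dimension at least $d+1$.

These equations say that the line $(s_v:t_v)$ is stable under the traceless parts of the blocks of $\mathbf M_v$. Taking for $\kappa_\sigma$ and $u_v$ the eigenvalues on the quotient, we obtain a proper surjection $q:\cX\to\Spec A$. Its fibres parametrize the lines containing the columns of the $\mathbf M_v$. So $q$ is an isomorphism over the locus where no $\mathbf M_v$ vanishes, and its other fibres have positive dimension.

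The \emph{Eisenstein points} of $\bP$ are the point where all $s_v$ vanish and, if $R=\varnothing$, the point where all $t_v$ vanish. Let $e\in\{1,2\}$ be their number, and let $U\subset\bP$ be their complement. The fibres of $\cX$ over them are affine spaces of dimension $d+1$, with respective images
\[
\mathrm{Eis}=\{b=u=0,\ \kappa_\sigma=a\},\qquad\mathrm{Eis}'=\{c=u=0,\ \kappa_\sigma=-a\}.
\]
The proof of Lemma~\ref{det} shows that $\Delta$ vanishes at every point of $\Spec A$ outside $\mathrm{Eis}$. On $\mathrm{Eis}$ it equals $(-2a)^r\det(\sL_{vw})$. The analogous statements hold for $\Delta'$ and $\mathrm{Eis}'$ when $R=\varnothing$.

\subsection{Depth and normality}

\begin{prop}\label{algebra}
Suppose that $(\sL_{vw})$ and $(\sL'_{vw})$ are invertible, and that $\cX_U$ is generically reduced of dimension $d+1$.
\begin{enumerate}
\item The ring $S$ is reduced and Cohen--Macaulay of dimension $d$, and it has at most as many components as $\cX_U$. Its Hilbert series is the constant term in $z$ of
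\begin{equation}\label{hilbert}
\frac{\prod_{v\in I}K_v(t,z)}{(1-t)(1-tz)^n(1-t/z)^d}-\frac{e\,t^r}{1-t},\qquad K_v=\frac{(1-tz)^{d_v+1}-z(1-t/z)^{d_v+1}}{1-z}.
\end{equation}
\item If moreover $\cX_U$ is irreducible and regular in codimension one, then $S$ is a normal domain.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a free resolution of $A$.} Put $m=d_v+1$. The tuples in $\mathfrak{sl}_2^m$ stabilizing a variable line form a subbundle $\cO(-1)^{2m}$ of $\bP^1\times\mathfrak{sl}_2^m$, with quotient $\cO(2)^m$. The structure sheaf of its total space has no higher cohomology. Its ring of functions is that of the $2\times2m$ matrices of rank at most $1$.

By the Kempf--Weyman construction \cite[Thm.~5.1.2]{We}, this ring has a $\GL_2$-equivariant free resolution over $\kk[\mathfrak{sl}_2^m]$ whose $i$-th term has the generators $\rH^j(\bP^1,\wedge^{i+j}\cO(-2)^m)$ in degree $i+j$. These consist of the element $1$ and, for $0\leqslant i\leqslant d_v$, of a space $\wedge^{i+1}\kk^m\otimes\Sym^{2i}\kk^2$ in degree $i+1$, with $z$-degrees $-i,\dots,i$. The length $d_v$ equals the codimension of the support.

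Take the tensor product of these resolutions over $v\in I$ and pull it back to $P$. We get a complex $F_\bullet$ of length $n$ with $\rH_0(F_\bullet)=A$. Since $\dim A\leqslant\dim\cX=d+1$, the support of $A$ in $\Spec P$ has codimension at least $n$. A resolution whose length is the codimension of its support stays exact under a pull-back which does not lower that codimension \cite[Thm.~3.5]{BV}. So $F_\bullet$ resolves $A$, and $A$ is Cohen--Macaulay of dimension $d+1$. Its Hilbert series is the first term of \eqref{hilbert}.

The module $F_i$ is generated in $z$-degrees between $-i$ and $i$. The module $F_n$ has exactly one generator of $z$-degree $n$ and one of $z$-degree $-n$, both of degree $n+r$.

\emph{Step 2: $A$ is reduced.} Along the fibre over the first Eisenstein point we have $d\Phi_v=2a\sum_w\sL_{vw}\,ds_w$, and similarly for the second. So $\cX$ is generically reduced. The locus over which $q$ is not an isomorphism has dimension at most $d$. Hence $A$ is generically reduced, and therefore reduced.

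\emph{Step 3: local cohomology of $A_0$.} Write $\rH^i_+$ for local cohomology at the origin. As $A$ is finite over $P$, the module $\rH^i_+(A_0)$ is the part of $z$-degree $0$ of the local cohomology of $A$ along $(a,b)\cap(a,c)$.

The only local cohomology of $P$ along $(a,b)$ is in degree $n+1$. It has $z$-degrees at most $-n$, and its part of $z$-degree $-n$ is $(\prod b_\sigma)^{-1}\rH^1_+(\kk[a])$. By Step 1, the part of $z$-degree $0$ of $\rH^i_{(a,b)}(A)$ is therefore $\rH^1_+(\kk[a](-r))$ for $i=1$, and zero otherwise. The local cohomology of $P$ along $(a,c)$ lies in degree $d+1$ and has $z$-degrees at least $d$. So we get the same answer for $(a,c)$ if $n=d$, and zero if $n<d$. Finally, $\rH^i_{(a,b,c)}(A)=0$ for $i\neq d+1$. The Mayer--Vietoris sequence gives
\begin{equation}\label{loccoh}
\rH^1_+(A_0)\simeq\rH^1_+(\kk[a](-r))^e,\qquad\rH^i_+(A_0)=0\quad(i\neq1,d).
\end{equation}
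With Proposition~\ref{surj}, this shows that $\dim A_0=d$.

\emph{Step 4: removing the Eisenstein lines.} The images of the Eisenstein fibres in $\Spec A_0$ are $e$ lines with coordinate $a$. Let $\gJ'\subset A_0$ be the annihilator of the ideal of their union. As $A_0$ is reduced, $A_0/\gJ'$ is reduced and $\gJ'$ embeds in $\kk[a]^e$. The ideal $\gJ=\ker(A_0\to S)$ is contained in $\gJ'$, and its image is $a^r\kk[a]^e$. So $\gJ'$ is free of rank $e$ over $\kk[a]$.

The ring $A_0/\gJ'$ has positive depth, so $\rH^1_+(\gJ')$ injects into $\rH^1_+(A_0)$. Both are sums of $e$ indecomposable injective $\kk[a]$-modules, so they are equal. Comparing degrees gives $\gJ'=\gJ$. By \eqref{loccoh} it follows that $\rH^i_+(S)=0$ for $i<d$. As $\Spec S$ meets the Eisenstein lines only at the origin, $\cX_U$ dominates it. This proves (i).

\emph{Step 5: normality.} Under the hypothesis of (ii), $q$ is birational on $\cX_U$, since $A$ is equidimensional and has a non-Eisenstein component. So, outside the Eisenstein components, $q$ is an isomorphism away from a subset of $\Spec A$ of dimension at most $d-1$. By Serre's criterion, $\Spec A$ is normal outside these components. Taking invariants, $\Spec S$ is normal outside the origin. It is Cohen--Macaulay of dimension at least $2$ and connected, hence normal and irreducible.
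\end{proof}

\section{Local geometry of the eigenvariety}

\subsection{The dual equations and proof of Theorem~\ref{thmC}(iii)}
Let $\cV$ be the total space of $\bigoplus_{v\in I}\cO_v(-2)$ over $\bP$, with fibre coordinates $\eta_v$. On $\cV$ we have the functions
\[
\lambda_v=\eta_vs_v^2,\qquad\mu_v=\eta_vt_v^2,\qquad\theta_\sigma=\sum_{v\in I}\mu_v\sL_{v\sigma},\qquad\theta'_\sigma=\sum_{v\in I}\lambda_v\sL'_{v\sigma}.
\]
For $v\in I$, put $\Theta_v=\sum_{\sigma\in\Sigma_v}\theta_\sigma$ and $\Theta'_v=\sum_{\sigma\in\Sigma_v}\theta'_\sigma$. We set $(s_v,t_v)=(0,1)$ for $v\in R$, and we define
\[
\Gamma_\sigma=t_v^2\theta'_\sigma-s_v^2\theta_\sigma\qquad(v\in\Sigma_p,\ \sigma\in\Sigma_v).
\]

We work in the standard charts of $\bP$. If $s_v=1$, put $\xi_\sigma=b_\sigma$ for $\sigma\in\Sigma_v$, and $\omega_v=t_v\Theta'_v$. If $t_v=1$, put $\xi_\sigma=c_\sigma$, and $\omega_v=s_v\Theta_v$ when $v\in I$. Then $a$ and the $\xi_\sigma$ are fibre coordinates on $\cZ$, and
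\begin{equation}\label{pairing}
\langle\eta,\Phi\rangle=\sum_{\sigma\in\Sigma}\xi_\sigma\Gamma_\sigma+2a\omega,\qquad\text{where }\omega=\sum_{v\in I}\omega_v.
\end{equation}

Let $\cY\subset\cV$ be the common zero set of the $\Gamma_\sigma$. By \eqref{pairing}, its fibres over $\bP$ are dual to the cokernels of $\Phi|_{a=0}$. The fibres of $\cY\cap\{\omega=0\}$ are dual to the cokernels of $\Phi$. On $\cY$ we have $\omega_v^2=\Theta_v\Theta'_v$. The diagonal torus of $\GL_2$ acts on all these spaces, and it rescales the vectors $\lambda$ and $\mu$ independently.

\begin{proof}[Proof of Theorem~\ref{thmC}(iii)]
By part (ii) we may assume $r\geqslant2$. By Burnside's theorem and Lemma~\ref{generic}(i), the entries of $\sL'$ are linearly independent over $\Qb$. We apply the Waldschmidt--Roy theorem (\cite[Cor.~1]{Ro}, see \cite[Thm.~2.2.1]{Ma}): an $r\times l$ matrix whose entries are linearly independent $\Qb$-linear combinations of $p$-adic logarithms of algebraic numbers has rank at least $rl/(r+l)$. It shows that the columns of $\sL'$ indexed by $\Sigma_R$ have rank $r$. Hence $\lambda=0$ on $\cY$.

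Consider the stratum of $U$ where $\{v\in I:s_v=0\}$ is a given set $T\neq I$. It has codimension $\#T$. Over it, a point of $\cY$ has $\eta_v=0$ for $v\notin T$, and it satisfies $\theta_\sigma=0$ for $\sigma\in\Sigma_{I\setminus T}$. So $\Phi$ is surjective if $T=\varnothing$, and it has corank less than $\#T$ otherwise. Thus $\cX_U$ is irreducible and generically smooth of dimension $d+1$.

The map $\Spec A\to\Spec A_0$ is a $\mathbf G_m$-torsor outside the curve where all the products $b_\sigma c_{\sigma'}$ vanish. As $\dim S\geqslant d$, the map $q$ is birational on $\cX_U$. So $S$ has dimension $d$, with a single $d$-dimensional component, of multiplicity one. We conclude by Lemma~\ref{count}.
\end{proof}

\subsection{Degeneration to normal crossings}\label{sec-degen}
We now assume the hypotheses of Theorem~\ref{thmA}. By Lemma~\ref{generic}(ii), the geometric properties of $\cX$ and $\cY$ can be checked after replacing $(\sL,\sL')$ with any generic point of $\LL$. We use the following generic points, over the field of Puiseux series in $\epsilon$ with coefficients in $\kk$.
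\begin{itemize}
\item \emph{Diagonal case}, under (b) or (c). Take $(\sL^0,\sL'^0)+\epsilon(\sL,\sL')$, with the first term from Lemma~\ref{special}(i). Put $\pi(v)=v$ and choose any $\sigma_v\in\Sigma_v$.
\item \emph{Tree case}, under (a). Take $\epsilon^{-1}(\av,\av)+(\sL^0,\sL'^0)+\epsilon(\sL,\sL')$, with the middle term, $\pi$ and $\sigma_v$ from Lemma~\ref{special}(ii).
\end{itemize}
The symbols $\sL_{v\sigma},\sL'_{v\sigma}$ keep their original meaning, and we put $\vartheta_\sigma=\sum_v\mu_v\sL_{v\sigma}$ and $\vartheta'_\sigma=\sum_v\lambda_v\sL'_{v\sigma}$. All the other objects are formed with the new generic point.

The term $(\av,\av)$ does not contribute to the $\Gamma_\sigma$. So in both cases, for $v\in I$,
\begin{equation}\label{degenerate}
\Gamma_{\sigma_v}=\eta_v\varphi_v+\epsilon h_v,
\end{equation}
where
\[
\varphi_v=\sL'^0_{v\sigma_v}s_v^2t_{\pi(v)}^2-\sL^0_{v\sigma_v}t_v^2s_{\pi(v)}^2,\qquad h_v=t_{\pi(v)}^2\vartheta'_{\sigma_v}-s_{\pi(v)}^2\vartheta_{\sigma_v}.
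\]
In the diagonal case $\varphi_v=\alpha_vs_v^2t_v^2$ with $\alpha_v\in\Qb^\times$.

Put $\zeta_v=t_v^2$ in the chart $s_v=1$, and $\zeta_v=s_v^2$ in the chart $t_v=1$. The functions \eqref{degenerate} are polynomials in the $\zeta_v$ and the $\eta_v$. We have the following two properties.
\begin{enumerate}[label=\textbf{(D\arabic*)}]
\item For $J\subset I$, the matrix $(\partial\varphi_v/\partial\zeta_w)_{v,w\in J}$ is invertible wherever $\varphi_v=0$ for all $v\in J$. Indeed, it is triangular for a suitable ordering, with non-zero diagonal.
\item In the diagonal case, $\Theta_v$ and $\Theta'_v$ reduce to $\beta_v\mu_v$ and $\beta'_v\lambda_v$. In the tree case, $\epsilon\Theta_v$, $\epsilon\Theta'_v$ and $\epsilon\omega$ reduce to $\mu_v$, $\lambda_v$ and $\sum_v\eta_vs_vt_v$.
\end{enumerate}

Let $W$ be an irreducible closed subset of $\cV$, or of an affine space, over the Puiseux field. We use the following standard facts. The reductions of the integral points of $W$ form a closed set $\overline W$ over $\kk$, which is empty or of pure dimension $\dim W$. A general point of any component of $\overline W$ lifts to a point outside any given proper closed subset of $W$.

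Suppose that $W$ is stable under the torus. Then $\overline W\ne\varnothing$. If $\lambda\not\equiv0$ on $W$, rescaling a point shows that $\lambda\not\equiv0$ on some component of $\overline W$. If also $\mu\not\equiv0$ on $W$, that component can be chosen with $\mu\not\equiv0$.

Let $W\subset\cY$ and let $C$ be a component of $\overline W$. By \eqref{degenerate}, the sets
\[
J_1=\{v\in I:\eta_v\not\equiv0\text{ on }C\},\qquad J_2=\{v\in I:\varphi_v\not\equiv0\text{ on }C\}
\]
are disjoint. By \textbf{(D1)}, the equations $\eta_v=0$ ($v\notin J_1$) and $\varphi_v=0$ ($v\notin J_2$) define a set of pure dimension $\#J_1+\#J_2$, which contains $C$. In particular $\dim\cY\leqslant r$. We call $C$ \emph{full} if $\dim C=\#J_1+\#J_2$. Then $C$ is a vector bundle over its image in $\bP$, with fibre coordinates $(\eta_v)_{v\in J_1}$.

\begin{lemma}\label{tree}
In the tree case, let $C$ be full. Then on $C$ no $t_v$ vanishes identically, and $s_v\equiv0$ implies $s_{\pi(v)}\equiv0$. If $\lambda\not\equiv0$ on $C$, then $\omega\not\equiv0$ on $W$.
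\end{lemma}
\begin{proof}
For $v\notin J_2$, the function $t_v^2/s_v^2$ on $C$ is a non-zero constant multiple of $t_{\pi(v)}^2/s_{\pi(v)}^2$. As $C$ is full, the functions $t_v/s_v$ with $v\in J_2$ are therefore algebraically independent. Follow $v,\pi(v),\dots$ until reaching $J_2$ or $R$. In the first case $t_v/s_v$ is non-constant. In the second case $s$ vanishes at every prime of the path. Finally, if $\lambda_v\not\equiv0$ then $\eta_vs_vt_v\not\equiv0$. So $\sum_w\eta_ws_wt_w\not\equiv0$ on $C$, and we apply \textbf{(D2)}.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{key}
Let $W$ be an $r$-dimensional component of $\cY$ which is not the zero section and does not lie over an Eisenstein point. Then $\omega\not\equiv0$ on $W$, and $s_vt_v\not\equiv0$ on $W$ for all $v\in I$.
\end{lemma}
\begin{proof}
As $W$ is a component, it is stable under the torus.

\emph{Tree case.} All the components of $\overline W$ are full, so $t_v\not\equiv0$ for all $v$. Let $T=\{v\in I:s_v\equiv0\text{ on }W\}$. By hypothesis $T\neq I$. Suppose that $T\neq\varnothing$. The existence of such a $W$ with a given $T$ does not depend on the generic point. So by Lemma~\ref{special}(ii) we may assume that $w=\pi(v)\in I\setminus T$ for some $v\in T$. Using the torus, we find a point of $\overline W$ with $s_w\neq0$. A component through this point has $s_v\equiv0$ and $s_w\not\equiv0$, contrary to Lemma~\ref{tree}. Hence $T=\varnothing$. Then $\lambda\not\equiv0$ on $W$, and Lemma~\ref{tree} gives $\omega\not\equiv0$.

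\emph{Diagonal case.} Let $J=\{v:\eta_v\not\equiv0\text{ on }W\}$. Let $W'$ be the closure of the image of $W$ in the affine space with coordinates $(\lambda_v,\mu_v)_{v\in J}$. On $W'$ we have
\begin{equation}\label{quadric}
\alpha_v\lambda_v\mu_v=\epsilon(\lambda_v\vartheta_{\sigma_v}-\mu_v\vartheta'_{\sigma_v})\qquad(v\in J).
\end{equation}
By reduction, $\dim W'\leqslant\#J$. A general fibre of $W\to W'$ lies in finitely many copies of $(\bP^1)^{I\setminus J}$. Hence $\dim W'=\#J$, and a general fibre contains such a copy. This has two consequences.

First, $\theta_\sigma\equiv\theta'_\sigma\equiv0$ on $W$ for $\sigma\in\Sigma_{I\setminus J}$. Second, each component of $\overline{W'}$ is the coordinate subspace with free coordinates $(\lambda_v)_{v\in J^+}$ and $(\mu_v)_{v\in J^-}$, for some partition $J=J^+\sqcup J^-$.

We claim that the following holds on $W$:
\begin{quote}
$(*)$ Let $w\in R$, or let $w\in I$ with $\lambda_w\equiv0$. If $\theta'_\sigma\equiv0$ for some $\sigma\in\Sigma_w$, then $\lambda\equiv0$.
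\end{quote}
Indeed, in this situation $\theta'_\sigma=\epsilon\vartheta'_\sigma$, so $\vartheta'_\sigma$ vanishes on $\overline{W'}$. All its coefficients are non-zero, so $J^+=\varnothing$ for every component. The analogue of $(*)$ for $\mu$ and $\theta_\sigma$ holds for the same reason.

If $J\neq I$, we obtain $\lambda\equiv\mu\equiv0$, which is excluded. So $J=I$. Suppose that $s_w\equiv0$ for some $w\in\Sigma_p$, as is the case if $R\neq\varnothing$. Then $\theta'_\sigma\equiv0$ for $\sigma\in\Sigma_w$, so $\lambda\equiv0$ and $W$ lies over an Eisenstein point. Therefore $R=\varnothing$ and no $s_w$ vanishes identically. By symmetry, neither does any $t_w$.

Now choose a component of $\overline{W'}$ for which $J^+$ and $J^-$ are both non-empty. Consider a point of $W$ above a general point of this component. We have $\omega_v^2=\Theta_v'^2\mu_v/\lambda_v=\Theta_v^2\lambda_v/\mu_v$. By \eqref{quadric} and \textbf{(D2)}, $\omega_v^2/\epsilon$ reduces to
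\[
Q_v=\frac{\beta_v'^2}{\alpha_v}\lambda_v\sum_{w\in J^-}\mu_w\sL_{w\sigma_v}\quad(v\in J^+),\qquad
Q_v=-\frac{\beta_v^2}{\alpha_v}\mu_v\sum_{w\in J^+}\lambda_w\sL'_{w\sigma_v}\quad(v\in J^-).
\]
If $\omega\equiv0$, then $\sum_v\sqrt{Q_v}=0$ for some choice of square roots in an algebraic closure of the function field of the component.

Suppose that $\#J^+\geqslant2$, and let $v\in J^+$. Then $\lambda_v$ divides $Q_v$ exactly once and divides no other $Q_w$. So $\sqrt{Q_v}$ is ramified along $\lambda_v=0$ while the other square roots are not, and the relation is impossible. The same argument applies if $\#J^-\geqslant2$.

There remains the case $J^+=\{v\}$, $J^-=\{w\}$. Then $\#\Sigma_p=2$, so (c) holds. The relation $Q_v=Q_w$ is a non-trivial $\Qb$-linear relation between $\sL_{w\sigma_v}$ and $\sL'_{v\sigma_w}$. Under (c), the space $\LL$ is the product of its two projections, so this contradicts Lemma~\ref{generic}(i).
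\end{proof}

\begin{prop}\label{irreducible}\
\begin{enumerate}
\item The scheme $\cX_U$ is irreducible and generically smooth of dimension $d+1$.
\item Let $\cD\subset\cX_U$ be an irreducible closed subset of dimension $d$ on which $a\equiv0$. Then $s_vt_v\not\equiv0$ on $\cD$ for all $v\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $U'\subset U$ be irreducible and locally closed, with $\Phi$ of constant corank $k\geqslant1$ on $U'$. The part of $\cY\cap\{\omega=0\}$ over $U'$ has dimension $\dim U'+k$, which is less than $r$ by Lemma~\ref{key}. So the part of $\cX$ over $U'$ has dimension $\dim U'+d+1-r+k\leqslant d$. Over the open set where $\Phi$ is surjective, $\cX$ is a vector bundle of total dimension $d+1$.

(ii) Let $U'$ be a dense locally closed subset of the image of $\cD$ on which $\Phi|_{a=0}$ has constant corank $k$. Then $d\leqslant\dim U'+d-r+k$. If $k=0$, then $U'$ is dense in $\bP$. Otherwise Lemma~\ref{key} applies to the closure of the part of $\cY$ over $U'$.
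\end{proof}

\subsection{Regularity in codimension one and proof of Theorem~\ref{thmA}}

\begin{prop}\label{R1}
The scheme $\cX_U$ is regular in codimension one.
\end{prop}
\begin{proof}
Suppose that its singular locus has a component $\cD$ of dimension $d$.

\emph{Step 1: an upper bound for a Jacobian rank.} A point of $\cX_U$ is singular exactly when it lies below a critical point with $\eta\neq0$ of the function \eqref{pairing} on $\cZ\times_\bP\cV$. So some component $\widetilde\cD$ of the set of these critical points dominates $\cD$. It is stable under the torus and under rescaling $\eta$, so it has dimension at least $d+1$. Let $W\subset\cY\cap\{\omega=0\}$ be the closure of its image in $\cV$, and put $m=\dim W$.

The critical points above a point of $W$ are the solutions $(a,\xi)$ of
\begin{equation}\label{critical}
\sum_\sigma\xi_\sigma\,d\Gamma_\sigma+2a\,d\omega=0.
\end{equation}
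Over a general point they form a space of dimension at least $d+1-m$. Hence
\begin{equation}\label{rank}
\text{the differentials }d\Gamma_\sigma\text{ have rank at most }m\text{ at every point of }W.
\end{equation}

\emph{Step 2: boundary primes.} Call $v\in I$ a boundary prime if $s_vt_v\equiv0$ on $W$. We claim that then $\Theta_v\equiv\Theta'_v\equiv0$ on $W$. Suppose that $t_v\equiv0$, the other case being symmetric. The equations $\Gamma_\sigma=0$ give $\Theta_v\equiv0$. The coefficient of $dt_v$ in \eqref{critical} is $2a\Theta'_v$, and $a\not\equiv0$ on $\cD$ by Proposition~\ref{irreducible}(ii). So $\Theta'_v\equiv0$.

It follows that $\mu\not\equiv0$ on $W$. Otherwise all the $\Theta_v$ would vanish. Then all the $\Theta'_v$ would vanish too, by the claim at the boundary primes and by $\Gamma_\sigma=0$ at the others. As Gross's matrices are invertible at a generic point, this would force $\eta\equiv0$. Similarly $\lambda\not\equiv0$.

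\emph{Step 3: the reduction is full.} Choose a component $C$ of $\overline W$ on which $\lambda\not\equiv0$ and $\mu\not\equiv0$. Define $J_1,J_2$ as in \S\ref{sec-degen}. By Step 2 and \textbf{(D2)}, the set $J_1$ contains no boundary prime. Lift a general point of $C$ to a point $y\in W$ with $s_vt_v\neq0$ for $v\in J_1$. For these $v$, we may use $\zeta_v$ as a local coordinate at $y$.

Differentiate the functions \eqref{degenerate} indexed by $J_1\cup J_2$ with respect to $(\zeta_v)_{v\in J_1}$ and $(\eta_v)_{v\in J_2}$. At $y$, the row $v$ reduces to $\eta_v\,d\varphi_v$ if $v\in J_1$, and to $\varphi_v\,d\eta_v$ if $v\in J_2$. By \textbf{(D1)} this square matrix is invertible. So \eqref{rank} gives $\#J_1+\#J_2\leqslant m=\dim C$, which means that $C$ is full. In the tree case this contradicts Lemma~\ref{tree}, since $\omega\equiv0$ on $W$.

\emph{Step 4: the diagonal case.} As $C$ is full and $\lambda,\mu\not\equiv0$ on it, none of the forms $\vartheta_\sigma,\vartheta'_\sigma$ vanishes identically on $C$. Let $v\in I\setminus(J_1\cup J_2)$. Then $\eta_v$ and one of $s_v,t_v$ vanish on $C$. So $h_v(y)$ is a unit, while $\eta_v(y)$ reduces to $0$. At $y$ we have $\eta_v\varphi_v=-\epsilon h_v$, and therefore
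\[
\epsilon^{-1}\eta_v\frac{\partial\Gamma_{\sigma_w}}{\partial\eta_v}=-\delta_{vw}h_v+\eta_v\frac{\partial h_w}{\partial\eta_v}\qquad(w\in I).
\]
This column reduces to a non-zero multiple of the $v$-th basis vector. Together with the derivatives used in Step 3, we obtain an integral $r\times r$ matrix with invertible reduction. By \eqref{rank}, $m\geqslant r$. This contradicts Lemma~\ref{key}, again because $\omega\equiv0$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{generic} and Propositions~\ref{irreducible}, \ref{R1} and \ref{algebra}, the ring $S[X]$ is a normal Cohen--Macaulay domain of dimension $d+1$. The surjection of Proposition~\ref{surj} is therefore an isomorphism. The properties of being a normal domain and of being Cohen--Macaulay pass from $\gr\cT$ to the complete local ring $\cT$.
\end{proof}

\begin{rem}\label{ring-class}
Let $d=r=2$, and let $\phi$ be a ring class character. In suitable coordinates, $\sL'$ is obtained from $\sL$ by exchanging the two primes. Put $y_v=t_v/s_v$ and $y=y_2/y_1$. Substituting $c_v=y_v(a-\kappa_v)$ and $b_v=-(a+\kappa_v)/y_v$ gives
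\[
\Phi_1/y_1-\Phi_2/y_2=(\kappa_1+\kappa_2)\big(\sL_{11}-\sL_{22}+\sL_{12}y^{-1}-\sL_{21}y\big).
\]
So $\cX_U$ is reducible, and the condition $\#\Sigma_p\geqslant3$ in (b) cannot be removed from Proposition~\ref{irreducible}. We do not know whether $\cT$ is normal in this case when $\phi^2\neq1$.
\end{rem}

\section{Families with complex multiplication}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(i) Choose a prime $w_v$ of $H$ above each $v\in\Sigma_p$. This is a $p$-ordinary CM type, and the corresponding theta series form a nearly-ordinary cuspidal family through $f$ (see \cite{HT}). Its Galois representation is $\Ind_H^F(\phi_1\Psi)$, where $\Psi$ is the tautological character of the compositum of the cyclotomic and anticyclotomic $\Z_p$-extensions of $H$. Its nearly-ordinary quotient at $v$ is the restriction of $\phi_1\Psi$ to the decomposition group at $w_v$. Since $\Psi\neq\Psi^\tau$ on each of these groups, the family determines the CM type up to conjugation by $\tau$. We obtain $2^{r-1}$ distinct families.

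If there were no other family, then $\tr\rho$ would vanish outside $\rG_H$, because $\cT$ is reduced. By \cite[Thm.~B]{BDS}, the Eisenstein family defines a homomorphism $\cT\to\kk[[X]]/(\zeta_{\phi_1,\phi_2})$, where $\zeta_{\phi_1,\phi_2}$ is the imprimitive Deligne--Ribet $p$-adic $L$-function. This function vanishes to order at least $r\geqslant2$ at $X=0$ \cite{CD,Sp}. The homomorphism sends $\tr\rho$ to $\chi_{\mathrm{cyc}}^{-1/2}+\phi\chi_{\mathrm{cyc}}^{1/2}$, which does not vanish identically modulo $X^2$ outside $\rG_H$. So there is another family.

(ii) Here $V=V'$ and $\sL=\sL'$. By Burnside's theorem and Lemma~\ref{generic}, the entries of $\sL$ are algebraically independent. We have $\Phi_v=\ell_v(s_v^2c-t_v^2b)$.

Let $\cZ^\circ\subset\cZ$ be the open set where $s_v^2c\neq t_v^2b$ for all $v$. Consider the pairs formed by a point of $\cZ^\circ$ and an $r\times d$ matrix for which $\Phi$ vanishes at that point. They form a vector bundle over $\cZ^\circ$. Passing to the generic matrix, we see that $\cX\cap\cZ^\circ$ is smooth of dimension $d+1$, or empty. Its components are conjugate over $\Qb(\sL)$.

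A point of $\cX_U$ outside $\cZ^\circ$ is of one of the following types.
\begin{itemize}
\item One has $b=0$, or symmetrically $c=0$. The set $J=\{v:s_v\neq0\}$ is non-empty. The point is determined by $a$, the $t_v/s_v$ for $v\in J$, and the $c_\sigma$ for $\sigma\notin\Sigma_J$. These are at most $d+1$ parameters, subject to the non-trivial equations $\ell_v(c)=0$ for $v\in J$. This locus has dimension at most $d$.
\item One has $c=\nu b\neq0$, and the set $J=\{v:t_v^2=\nu s_v^2\}$ is non-empty. By \eqref{Z}, $a=0$ and $b$ is supported on $\Sigma_J$. The point is determined by $\nu$, $b$ and the lines at $v\notin J$, up to finitely many choices. If $J\neq I$, the equations $\ell_v(b)=0$ for $v\notin J$ bound the dimension by $d$. If $J=I$, we get $2^{r-1}$ irreducible sets of dimension $d+1$, indexed by the signs in $t_v/s_v=\pm\sqrt\nu$ up to a common sign.
\end{itemize}

On one of these last sets, take the point with $s_v=1$, $t_v=\pm1$ and $b_\sigma=1$. There
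\[
d\Phi_v=\sum_{w\in I}\sL_{vw}\big(d\zeta_w-d\zeta_v+2t_w\,da\big),\qquad\zeta_v=t_v^2.
\]
For a generic matrix $(\sL_{vw})$, the terms in $d\zeta$ have rank $r-1$. They do not involve the diagonal entries, and these entries make the coefficients of $da$ arbitrary. So the rank is $r$, and $\cX$ is smooth at this point.

The fibres of $\cX\to\bP$ are vector spaces, so exactly one component of $\cX$ dominates $\bP$. As $r\geqslant2$, it is none of the $2^{r-1}$ components just found. Hence it meets $\cZ^\circ$, and by conjugacy it is the only component which does. Thus $\cX_U$ is generically reduced of dimension $d+1$, with $2^{r-1}+1$ components. The result follows from (i), Proposition~\ref{algebra}(i) and Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Theorem~\ref{thmB}(i) shows that (iii) implies (ii), which implies (i). Suppose that (iii) fails. If $r=1$, then $\cT$ is normal by Theorem~\ref{thmC}(ii). Let $r\geqslant2$. If $R\neq\varnothing$, then (a) holds. Otherwise $\phi^2\neq1$. Then (b) holds when $\#\Sigma_p\geqslant3$, and (c) holds by Mackey's formula when $\#\Sigma_p=2$. In each case Theorem~\ref{thmA} applies.
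\end{proof}

\end{document}
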